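\documentclass[11pt]{article}

\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage{a4wide}

\newcommand{\PPo}[1]{\mathbb{P}\left[\,#1\,\right]}
\newcommand{\Ex}[1]{\mathbb{E}\left[\,#1\,\right]}
\newcommand{\Var}[1]{\mathrm{Var}\left[\,#1\,\right]}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{When do preferential attachment graphs with random initial degrees concentrate? A short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent Makai, Polito and Sacerdote showed that, in preferential attachment graphs whose initial degrees follow a power law of exponent $\alpha$, the proportion of vertices of a given degree has no deterministic limit for $1<\alpha<2$, but has one for $\alpha=2$. We give a short, self-contained proof of both statements. It follows the share of all edges that was brought by the newest vertex, whose mean is known exactly by symmetry. No truncation and no exponential concentration inequality is needed. The proof also shows that the variance stays bounded away from zero for $1<\alpha<2$, and that for $\alpha=2$ the mean square error after $t$ steps is $O(1/\log t)$.
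\end{abstract}

\section{Introduction}

In the Barab\'asi--Albert model \cite{BA}, made rigorous in \cite{BRST}, vertices arrive one at a time and each sends a fixed number of edges to earlier vertices, chosen in proportion to their degrees. The proportion of vertices of degree $k$ then tends to a non-random limit, which decays like a power of $k$ (see \cite[Chapter 8]{vdH}). Convergence to a non-random limit is what we mean by \emph{concentration}. If the number of edges of a newcomer is random and heavy-tailed, one vertex may bring more edges than all its predecessors together, and concentration is in doubt.

The setting for this question is the PARID-model (Preferential Attachment with Random Initial Degrees) of Deijfen, van den Esker, van der Hofstad and Hooghiemstra \cite{DEHH}. As in \cite{MPS}, we take its additive parameter to be $\delta=0$. Let $X_1,X_2,\dots$ be independent copies of a random variable $X$ with values in $\{1,2,\dots\}$, and put $\Lambda(t)=X_1+\dots+X_t$. Step $1$ creates vertices $v_0,v_1$ joined by $X_1$ parallel edges. Write $d_i(t)$ for the degree of $v_i$ after step $t$. Step $t+1$ creates a vertex $v_{t+1}$ with $X_{t+1}$ edges, whose other endpoints are drawn independently, $v_i$ being drawn with probability
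$$
\frac{d_i(t)}{2\Lambda(t)},\qquad 0\le i\le t.
$$
Let $R_k(t)$ count the vertices of degree $k$ after step $t$, and let $r_k(t)=R_k(t)/(t+1)$.

For bounded $X$, concentration of $r_k(t)$ is covered by the work of Cooper and Frieze \cite{CF}. It was proved in \cite{DEHH} whenever $X$ has a finite moment of some order larger than $1$, and it was conjectured there that power-law initial degrees of infinite mean produce a power law with the same exponent. Makai, Polito and Sacerdote \cite{MPS} decided the concentration question for power laws of exponent $\alpha\in(1,2]$: the answer is negative for $\alpha<2$ and positive for $\alpha=2$. They credit Bhamidi \cite{Bh} with an earlier computation of the limit of $\Ex{r_k(t)}$. Their proofs, the only ones known to us, rest on truncating $X$ and run through fifteen lemmas. Here we prove both of their theorems with six short lemmas and first and second moments only.

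Section~\ref{results} states the theorems and compares our argument with the earlier ones. Section~\ref{proofs} contains the lemmas and the proofs.

\section{Main results}\label{results}

We assume throughout that
$$
p_i:=\PPo{X=i}=\beta i^{-\alpha},\qquad i\ge1,
$$
where $\alpha\in(1,2]$ and $\beta=\beta(\alpha)$ makes the total mass equal to one. The degree $k\ge1$ is fixed. Constants implied by $O(\cdot)$ are non-random and depend only on $k$ and $\alpha$.

The last sentences of the next two theorems are Theorems~2.1 and~2.2 of \cite{MPS}. The second moment estimates that imply them are what our proofs give directly.

\begin{theorem}\label{thm:main}
Let $\alpha\in(1,2)$ and $k\ge1$. Then $\liminf_{t\to\infty}\Var{r_k(t)}>0$. In particular, $r_k(t)$ does not converge in probability to any constant.
\end{theorem}

\begin{theorem}\label{thm:main2}
Let $\alpha=2$ and $k\ge1$, and put
\begin{equation}\label{eq:bk}
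b_k=\frac{2\beta(2)}{k(k+1)(k+2)}\sum_{i=1}^k\left(1+\frac1i\right).
\end{equation}
Then $\Ex{(r_k(t)-b_k)^2}=O(1/\log t)$. In particular, $r_k(t)\to b_k$ in probability.
\end{theorem}

The obstacle in both cases is that $\Ex{X}=\infty$. In \cite{MPS} it is met by cutting $X$ off at a level depending on $t$ and estimating $\Lambda(t)$. For $\alpha=2$ one must then bound the effect of changing one $X_i$ on the whole future of the graph, so that martingale inequalities can be applied, and compute $\Ex{R_k(t)}$ separately. We never determine the growth rate of $\Lambda(t)$. The effect of step $t$ on a vertex of small degree is governed by the share
$$
W_t=\frac{X_t}{\Lambda(t)}\in(0,1],
$$
and $\Ex{W_t}=1/t$ whatever the law of $X$. For $\alpha<2$ a positive fraction of this mean comes from values of $W_t$ close to $1$, and such a step leaves few vertices of degree $k$. For $\alpha=2$ the mean comes from small values, and a one-step estimate of $\Ex{(R_k(t)-(t+1)b_k)^2}$ gives the limit and the concentration together.

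Several ingredients are borrowed. The two competing effects behind Theorem~\ref{thm:main}, that late vertices often keep their initial degree and that one late huge step spoils this, are those used in \cite{MPS}, as is the splitting of the second effect into disjoint events. The recursion \eqref{eq:rec} for $b_k$ is from \cite{DEHH}, and expansions of the expected increment of $R_k$ appear in both papers. The identity $\Ex{W_t}=1/t$ is a textbook fact, and second moments of such ratios are studied in \cite{MO,FJT}. Bounding a mean square error step by step is the classical method of Robbins and Monro \cite{RM}. Our contribution is to base the whole analysis on $W_t$, in particular through Lemma~\ref{lem:phi}. No result from these papers is used below.

\section{Proofs}\label{proofs}

Lemmas~\ref{lem:share} and~\ref{lem:step} hold for every law of $X$ and serve both theorems. Theorem~\ref{thm:main} then follows from Lemmas~\ref{lem:mean} and~\ref{lem:jump}, and Theorem~\ref{thm:main2} from Lemmas~\ref{lem:phi} and~\ref{lem:drift}.

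Let $\cF_t$ be the $\sigma$-algebra generated by the first $t$ steps, so that $X_{t+1}$ is independent of $\cF_t$. Let $\cG_t$ be generated by $\cF_t$ and the whole sequence $(X_i)_{i\ge1}$, which we may regard as sampled in advance. For integers $x\ge1$ define
$$
g(x)=\Ex{\frac{X}{x+X}},\qquad\text{so that}\qquad \Ex{W_{t+1}\mid\cF_t}=g(\Lambda(t)).
$$

\subsection{Proof of Theorem~\ref{thm:main}}

\subsubsection{Lemmas}

\begin{lemma}\label{lem:share}
For every $t\ge1$,
$$
\Ex{W_t}=\frac1t,\qquad \Ex{g(\Lambda(t))}=\frac1{t+1},\qquad \Ex{W_tW_{t+1}}=\frac1{t(t+1)}.
$$
\end{lemma}

\begin{proof}
The ratios $X_j/\Lambda(t)$, $1\le j\le t$, have the same law and sum to $1$. This gives the first identity, and with it the second. Since $W_{t+1}$ is symmetric in $X_1,\dots,X_t$, the products $W_{t+1}X_j/\Lambda(t)$, $1\le j\le t$, also have the same law. They sum to $W_{t+1}$, which gives the third.
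\end{proof}

Next we describe one step as seen by vertices of small degree.

\begin{lemma}\label{lem:step}
Let $t\ge1$, $W=W_{t+1}$ and $N_i=d_i(t+1)-d_i(t)$. If $v_i,v_j$ are distinct vertices with $d_i(t),d_j(t)\le k$, then
\begin{gather*}
\PPo{N_i\ge1\mid\cG_t}=\tfrac12d_i(t)W+O(W^2),\\
\PPo{N_i\ge2\mid\cG_t}=O(W^2),\qquad \PPo{N_i\ge1,\,N_j\ge1\mid\cG_t}=O(W^2).
\end{gather*}
The first estimate needs no assumption on other vertices, nor does the second.
\end{lemma}

\begin{proof}
The claims are trivial if $W>1/2$. Otherwise $X_{t+1}/\Lambda(t)=W/(1-W)$ equals $W+O(W^2)$ and is at most $2W$. Given $\cG_t$, the vector $(N_0,\dots,N_t)$ is multinomial, so
$$
\Ex{N_i\mid\cG_t}=\frac{d_i(t)X_{t+1}}{2\Lambda(t)}=\tfrac12d_i(t)W+O(W^2),
$$
while $N_i(N_i-1)$ and $N_iN_j$ have conditional means at most $\bigl(kX_{t+1}/(2\Lambda(t))\bigr)^2\le k^2W^2$. Now use $N_i-N_i(N_i-1)\le\ind{N_i\ge1}\le N_i$, $\ind{N_i\ge2}\le N_i(N_i-1)$ and $\ind{N_i\ge1,N_j\ge1}\le N_iN_j$.
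\end{proof}

The following two lemmas show that $r_k(t)$ is not small on average, although it is small on an event of non-negligible probability.

\begin{lemma}\label{lem:mean}
We have $\liminf_{t\to\infty}\Ex{r_k(t)}>0$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:share} and~\ref{lem:step} there is a constant $C$ such that, for $1\le i<s$,
$$
\PPo{d_i(s-1)=k,\ d_i(s)>k}\le C\,\Ex{W_s}=C/s.
$$
Fix an integer $M\ge\max\{2,4C/p_k\}$, let $t\ge M$ and put $m=\lfloor t/M\rfloor$. A vertex $v_i$ with $t-m<i\le t$ is born with degree $k$ with probability $p_k$. Up to time $t$ there are fewer than $m$ steps $s$ in which it can lose this degree, and all have $s>t/2$. Hence $\PPo{d_i(t)=k}\ge p_k-2Cm/t\ge p_k/2$. Summing over these $m$ vertices gives $\liminf_{t\to\infty}\Ex{r_k(t)}\ge p_k/(2M)$.
\end{proof}

\begin{lemma}\label{lem:jump}
Let $\alpha\in(1,2)$ and let $M\ge4k$ be an integer. There is $c=c(\alpha,M)>0$ such that for each $t\ge M$ some event $\cB$ satisfies
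$$
\PPo{\cB}\ge c\qquad\text{and}\qquad\Ex{r_k(t)\mid\cB}\le 9/M.
$$
\end{lemma}

\begin{proof}
Comparing sums with integrals we obtain, for integers $x\ge1$,
$$
g(x)\le\beta\int_0^\infty\frac{u^{1-\alpha}}{x+u}\,du=\beta x^{1-\alpha}\int_0^\infty\frac{u^{1-\alpha}}{1+u}\,du,
\qquad
\PPo{X\ge Mx}\ge\frac{\beta (Mx)^{1-\alpha}}{\alpha-1}.
$$
The integrals are finite because $1<\alpha<2$. So for some $c'=c'(\alpha,M)>0$,
\begin{equation}\label{eq:heavy}
\PPo{X\ge Mx}\ge c'g(x)\qquad\text{for all integers }x\ge1.
\end{equation}
Put $m=\lfloor t/M\rfloor$ and let $\cB$ be the union of the events
$$
\cB_s=\{X_s\ge M(\Lambda(t)-X_s)\},\qquad t-m<s\le t.
$$
These are disjoint, since $X_s>\Lambda(t)/2$ on $\cB_s$. By symmetry, \eqref{eq:heavy} and Lemma~\ref{lem:share},
$$
\PPo{\cB_s}=\PPo{X_t\ge M\Lambda(t-1)}\ge c'\,\Ex{g(\Lambda(t-1))}=c'/t.
$$
Thus $\PPo{\cB}\ge c'm/t\ge c'/(2M)=:c$.

Now condition on $\cG_{s-1}$ and suppose that $\cB_s\in\cG_{s-1}$ occurs. For $i<s$, the number of edges that $v_i$ receives in step $s$ is binomial with mean $\mu\ge X_s/(2\Lambda(s-1))\ge M/2\ge2k$ and variance at most $\mu$. If $d_i(t)=k$, this number is at most $k\le\mu/2$, which by Chebyshev's inequality has probability at most $4/\mu\le8/M$. There are $s\le t$ such vertices and at most $m$ others. Hence $\Ex{R_k(t)\mid\cB_s}\le 8t/M+m\le9t/M$ for each $s$, and the same bound holds given $\cB$.
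\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main}}

Let $\rho=\liminf_{t\to\infty}\Ex{r_k(t)}$, which is positive by Lemma~\ref{lem:mean}. Apply Lemma~\ref{lem:jump} with an integer $M>\max\{4k,9/\rho\}$. By Jensen's inequality,
$$
\Var{r_k(t)}\ge\PPo{\cB}\bigl(\Ex{r_k(t)}-\Ex{r_k(t)\mid\cB}\bigr)^2,
$$
so $\liminf_{t\to\infty}\Var{r_k(t)}\ge c(\rho-9/M)^2>0$. As $0\le r_k(t)\le1$, convergence in probability to a constant would force the variance to tend to zero. \qed

\subsection{Proof of Theorem~\ref{thm:main2}}

From now on $\alpha=2$ and $t\ge3$. We set $R_0(t)=r_0(t)=b_0=0$.

\subsubsection{Lemmas}

Let $\phi_t=(t+1)g(\Lambda(t))$, which has mean $1$ by Lemma~\ref{lem:share}. We first show that it is close to $1$.

\begin{lemma}\label{lem:phi}
We have
$$
\Ex{W_{t+1}^2\mid\cF_t}\le\frac{g(\Lambda(t))}{\log t}\qquad\text{and}\qquad\Var{\phi_t}\le\frac1{\log t-1}.
$$
\end{lemma}

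\begin{proof}
For integers $x\ge1$, partial fractions give
$$
g(x)=\sum_{i\ge1}\frac{\beta}{i(x+i)}=\frac\beta x\sum_{i=1}^x\frac1i\ge\frac{\beta\log x}{x},
\qquad\text{while}\qquad
\Ex{\frac{X^2}{(x+X)^2}}=\sum_{i\ge1}\frac{\beta}{(x+i)^2}\le\frac\beta x.
$$
Since $\Lambda(t)\ge t$, the first claim follows. Moreover $xg(x)$ increases with $x$, so
$$
g(\Lambda(t+1))\ge g(\Lambda(t))\frac{\Lambda(t)}{\Lambda(t+1)}=g(\Lambda(t))(1-W_{t+1}).
$$
Using Lemma~\ref{lem:share}, then this inequality, and then the first claim, we get
\begin{align*}
\frac1{(t+1)(t+2)}=\Ex{W_{t+1}W_{t+2}}&=\Ex{W_{t+1}\,g(\Lambda(t+1))}\\
&\ge\Ex{g(\Lambda(t))(W_{t+1}-W_{t+1}^2)}\ge\Bigl(1-\frac1{\log t}\Bigr)\Ex{g(\Lambda(t))^2}.
\end{align*}
Hence $\Ex{\phi_t^2}\le(1-1/\log t)^{-1}$. Subtracting $\Ex{\phi_t}^2=1$ gives the second claim.
\end{proof}

We can now estimate the first two moments of the increment $\Delta_t=R_k(t+1)-R_k(t)$.

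\begin{lemma}\label{lem:drift}
We have $\Ex{\Delta_t^2}=O(t/\log t)$ and
$$
\Ex{\Delta_t\mid\cF_t}=p_k+\frac{k-1}2r_{k-1}(t)-\frac k2r_k(t)+e_t,\qquad\text{where}\quad\Ex{e_t^2}=O(1/\log t).
$$
\end{lemma}

\begin{proof}
Use the notation of Lemma~\ref{lem:step}, and let $Y$ count the vertices with $d_i(t)\le k$ and $N_i\ge1$. Then $|\Delta_t|\le1+Y$. Expanding the square, that lemma gives $\Ex{Y^2\mid\cG_t}=O(tW+t^2W^2)$. By Lemmas~\ref{lem:share} and~\ref{lem:phi}, $\Ex{W}\le1/t$ and $\Ex{W^2}\le1/(t\log t)$. This proves the first claim.

For the second, the new vertex contributes $\ind{X_{t+1}=k}$ to $\Delta_t$. An old vertex $v_i$ contributes $-\ind{N_i\ge1}$ if $d_i(t)=k$, and $\ind{N_i\ge1}-\ind{N_i\ge2}$ if $d_i(t)=k-1$. Its contribution lies between $0$ and $\ind{N_i\ge2}$ if $d_i(t)<k-1$, and is zero if $d_i(t)>k$. So Lemma~\ref{lem:step} yields
$$
\Ex{\Delta_t\mid\cG_t}=\ind{X_{t+1}=k}+\frac W2\bigl((k-1)R_{k-1}(t)-kR_k(t)\bigr)+O(tW^2).
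$$
Taking the expectation given $\cF_t$ and using the first part of Lemma~\ref{lem:phi},
$$
\Ex{\Delta_t\mid\cF_t}=p_k+\frac{\phi_t}2\bigl((k-1)r_{k-1}(t)-kr_k(t)\bigr)+O\Bigl(\frac{\phi_t}{\log t}\Bigr).
$$
Thus $e_t=O\bigl(|\phi_t-1|+\phi_t/\log t\bigr)$, and the second part of Lemma~\ref{lem:phi} completes the proof.
\end{proof}

\subsubsection{Proof of Theorem~\ref{thm:main2}}

By \eqref{eq:bk} we have $k(k+1)(k+2)b_k-(k-1)k(k+1)b_{k-1}=2\beta(1+1/k)=2k(k+1)p_k$, that is,
\begin{equation}\label{eq:rec}
b_k=p_k+\frac{k-1}2b_{k-1}-\frac k2b_k.
\end{equation}
We prove the mean square bound by induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and put
$$
y_t=r_k(t)-b_k,\qquad Z_t=(t+1)y_t,\qquad u_t=\frac{k-1}2\bigl(r_{k-1}(t)-b_{k-1}\bigr)+e_t.
$$
The induction hypothesis and Lemma~\ref{lem:drift} give $\Ex{u_t^2}=O(1/\log t)$. Since $Z_{t+1}-Z_t=\Delta_t-b_k$, Lemma~\ref{lem:drift} and \eqref{eq:rec} also give
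$$
\Ex{Z_{t+1}-Z_t\mid\cF_t}=u_t-\frac k2y_t,\qquad\Ex{(Z_{t+1}-Z_t)^2}=O(t/\log t).
$$
As $2y_tu_t-ky_t^2\le 2y_tu_t-y_t^2\le u_t^2$, we conclude that
$$
\Ex{Z_{t+1}^2}-\Ex{Z_t^2}=(t+1)\Ex{2y_tu_t-ky_t^2}+\Ex{(Z_{t+1}-Z_t)^2}\le\frac{Kt}{\log t}
$$
for a constant $K$ and all $t\ge3$. The right-hand side increases with $t$, so summation gives $\Ex{Z_t^2}=O(t^2/\log t)$. Dividing by $(t+1)^2$ completes the induction, and convergence in probability follows from Markov's inequality. \qed

\begin{remark}
The convergence is uniform in $k$, so it also covers degrees $k=k(t)$ that vary with $t$, as considered in \cite{MPS}. Indeed, $\sum_{k\ge i}2/(k(k+1)(k+2))=1/(i(i+1))$, so \eqref{eq:bk} gives $\sum_kb_k=\sum_ip_i=1$. Hence
$$
\sum_{k\ge1}|r_k(t)-b_k|=2\sum_{k\ge1}\max\{b_k-r_k(t),0\},
$$
and the expectation of the right-hand side tends to zero by dominated convergence.
\end{remark}

\end{document}
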